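\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Sharp asymptotics in Spin-Boson type models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dam and M\o ller gave a sufficient condition for the qubit to drop out of the Spin-Boson Hamiltonian, in norm resolvent sense, when the interaction becomes large. We determine the norm of the relevant resolvent difference up to universal constants, for every dispersion relation, form factor and qubit gap. This gives a necessary and sufficient condition for convergence, with no infrared assumption, and the optimal rate. We then allow any finite number of levels and arbitrary non-commuting coupling matrices. We characterise when the strong coupling limit exists and identify it as a sum of quadratic Hamiltonians. Finally, we find the exact leading term of the splitting between the two lowest eigenvalues of the massive model.
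\end{abstract}

\section{Introduction}
This paper is about a finite quantum system, primarily a qubit, whose coupling to a bosonic field becomes large. Dam and M\o ller \cite[Theorem 4.1]{DM} proved that, after a Weyl transformation and an energy shift, the Spin-Boson Hamiltonian has a norm resolvent limit which does not depend on the gap of the qubit. They assume that the low energy part of the form factor converges, and they show by an example that this assumption cannot simply be deleted. Their theorem therefore does not apply when the coupling constant of the usual massless model tends to infinity. In that situation they obtain convergence of the shifted ground state energy for infrared regular form factors. Their proof of resolvent convergence uses compactness and gives no rate.

Later work has mostly concerned the ultraviolet problem. A sufficient condition for the same kind of triviality in generalised Spin-Boson models was given in \cite[Proposition 2.10]{ALLV}. The failure of self-energy renormalisation was extended to normal coupling matrices in \cite{HLV}, and wave function renormalisation was developed in \cite{FHV}. The strong coupling limit of the reduced dynamics was found in \cite{MM}. For a single field mode, strong coupling asymptotics are studied in \cite{Hir1}, \cite{Hir2} and \cite{HHL}.

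Our main tool is an exact formula for the norm of a product of two Van Hove semigroups, which replaces the compactness argument. To illustrate the results, take $\omega(k)=\sqrt{m^2+|k|^2}$ on $\RR^3$ with $m\geq0$, the form factor $v=g1_{\{\omega\le\Lambda\}}\omega^{-1/2}$ with $\Lambda>m$, and a qubit with gap $2\eta>0$. Add $\|\omega^{-1/2}v\|^2$ to the Hamiltonian, and let $D$ be the distance between its resolvent and the resolvent at $\eta=0$.
\begin{enumerate}
\item For fixed $\Lambda$ we have $D\asymp\min\{1,(\eta+\eta^2)g^{-2}\}$ for all $g\geq1$ and all $\eta$. This includes the infrared singular case $m=0$.
\item For fixed $g$ and $\eta$, put $\alpha=8\pi g^2$. As $\Lambda\to\infty$,
\begin{equation}\label{eq:UV}
D\asymp\begin{cases}\Lambda^{-\alpha}&\alpha<1,\\ \Lambda^{-1}\sqrt{\log\Lambda}&\alpha=1,\\ \Lambda^{-1}&\alpha>1.\end{cases}
\end{equation}
\item Let $\eta$ grow with $g$, and adapt the energy shift and the Weyl transformation. The limit is still a free field if $\eta=o(g^2)$. If $\eta/g^2$ has a positive limit, other than one critical value, the limit is a quadratic Hamiltonian which depends on the qubit. This is a special case of a theorem for arbitrary coupling matrices.
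\item If $m>0$ and $\eta$ is fixed, the two lowest eigenvalues differ by $2\eta e^{-2n}(1+O(n^{-1}\log n))$ as $n=\|\omega^{-1}v\|^2\to\infty$. In \cite{DM} it was shown that this difference tends to $0$ as $g\to\infty$.
\end{enumerate}

Several ideas are borrowed. The function $e^{-\Phi_v}$ below is the imaginary time form of the bath correlation function of the physics literature \cite{Leggett}. The quadratic limit is analogous to the quantum correction to the Pekar energy of a confined polaron \cite{FS}. Our derivation of it uses coherent state lower bounds \cite{HL} and IMS localisation \cite{Simon}. The splitting is computed in the Bargmann representation, a standard tool for the Rabi model \cite{Braak}. The expression $2\eta e^{-2n}$ itself is the familiar prediction of first order perturbation theory; see \cite{Hir2} for the splitting in the Rabi model.

\section{Notation and preliminaries}
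Let $\cH$ be a separable Hilbert space, with inner product linear in the second argument. Let $\cF=\cF_b(\cH)$ be the bosonic Fock space, with vacuum $\Omega$, annihilation and creation operators $a(f)$, $a^\dagger(f)$, and fields $\varphi(f)=\overline{a(f)+a^\dagger(f)}$. The exponential vectors $\epsilon(x)$ are total and satisfy $\langle\epsilon(x),\epsilon(y)\rangle=e^{\langle x,y\rangle}$. For a contraction $X$ on $\cH$ and $f\in\cH$ define
\[
\Gamma(X)\epsilon(x)=\epsilon(Xx),\qquad W(f)\epsilon(x)=e^{-\|f\|^2/2-\langle f,x\rangle}\epsilon(f+x).
\]
Then $\|\Gamma(X)\|=1$, $W(f)$ is unitary, and $W(f)W(f')$ equals $W(f+f')$ up to a phase.

Throughout, $\omega$ is a selfadjoint, non-negative and injective operator on $\cH$. We write
\[
h=d\Gamma(\omega),\qquad J=\Gamma(-1),\qquad P_m=1_{(m,\infty)}(\omega),\qquad \overline P_m=1-P_m .
\]
The space of form factors is $\cV=\cD(\omega^{-1/2})$, with norm $\|v\|_\cV=\|(1+\omega^{-1/2})v\|$. For $v\in\cV$ the shifted Van Hove Hamiltonian is
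\[
h_v=h+\varphi(v)+\|\omega^{-1/2}v\|^2 .
\]
The notation $x\asymp y$ means $cy\le x\le Cy$ with positive constants $c,C$.

\begin{lemma}\label{lem:basic}
Let $v\in\cV$.
\begin{enumerate}
\item[\textup{(1)}] $\|a(v)\psi\|\le\|\omega^{-1/2}v\|\|h^{1/2}\psi\|$ and $\|a^\dagger(v)\psi\|\le\|v\|_\cV\|(h+1)^{1/2}\psi\|$.
\item[\textup{(2)}] $h_v$ is selfadjoint on $\cD(h)$ and non-negative, and $Jh_vJ=h_{-v}$. The map $v\mapsto h_v$ is continuous on $\cV$ in norm resolvent sense.
\item[\textup{(3)}] $W(f)a(v)W(f)^*=a(v)-\langle v,f\rangle$. If $f\in\cD(\omega)$, then $W(f)h_vW(f)^*=h_{v-\omega f}$.
\item[\textup{(4)}] If $\Xi$ is a product of creation and annihilation operators with arguments in $\cV$, then $\Xi e^{-th}$ is bounded for $t>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statements (1)--(3) are standard, see \cite{Der} or \cite[Section 2 and Appendix A]{DM}. Each $a(v)$ maps $\Ran 1_{[0,E]}(h)$ to itself with norm $O(E^{1/2})$. Normal ordering of $\Xi^*\Xi$ thus shows that $\|\Xi1_{[0,E]}(h)\|$ grows at most polynomially in $E$. Summing over unit energy intervals gives (4).
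\end{proof}

If $v\in\cD(\omega^{-1})$, then $\Omega_v=W(-\omega^{-1}v)\Omega$ satisfies $h_v\Omega_v=0$ and $J\Omega_v=\Omega_{-v}$.

\section{The Spin-Boson model and its generalisation}
Let $\sigma_x,\sigma_z$ be the usual Pauli matrices. For $\eta\in\RR$ and $v\in\cV$, the Hamiltonian on $\CC^2\otimes\cF$ and the fiber operator on $\cF$ are
\[
H_\eta(v)=\eta\sigma_z+h+\sigma_x\varphi(v),\qquad F_\eta(v)=\eta J+h+\varphi(v).
\]
The infima of their spectra are denoted $E_\eta(v)$ and $\cE_\eta(v)$. By \cite{DMsym}, a unitary map independent of $\eta$ and $v$ transforms $H_\eta(v)$ into $F_{-\eta}(v)\oplus F_\eta(v)$. Put
\[
G_\eta=F_\eta(v)+\|\omega^{-1/2}v\|^2=h_v+\eta J,\qquad d_\eta(v)=\|(G_\eta+i)^{-1}-(h_v+i)^{-1}\|.
\]
The influence of the qubit gap on the full Hamiltonian is measured by
\begin{align*}
D_\eta(v)&=\big\|(H_\eta(v)+\|\omega^{-1/2}v\|^2+i)^{-1}-(H_0(v)+\|\omega^{-1/2}v\|^2+i)^{-1}\big\|\\
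&=\max\{d_\eta(v),d_{-\eta}(v)\}.
\end{align*}
The dressed fiber operators of \cite{DM} are, for $m>0$,
\[
\widetilde F_{\eta,m}(v)=W(\omega^{-1}P_mv)F_\eta(v)W(\omega^{-1}P_mv)^*+\|\omega^{-1/2}P_mv\|^2 .
\]

We also consider the generalised model on $\CC^N\otimes\cF$,
\begin{equation}\label{eq:GSB}
\HH_g=g^2A+L+h+g\sum_{l=1}^\nu\big(B_la^\dagger(u_l)+B_l^*a(u_l)\big).
\end{equation}
Here $A,L$ are Hermitian matrices, $B_1,\dots,B_\nu$ are arbitrary matrices and $u_l\in\cV$. The usual strong coupling limit has $A=0$. After taking linear combinations we may, and do, assume that the vectors $\omega^{-1/2}u_l$ are orthonormal. For $z\in\CC^\nu$ put $u(z)=\sum_lz_lu_l$ and
\[
\cM(z)=A+|z|^2+\sum_l(\overline{z_l}B_l+z_lB_l^*),\qquad\lambda(z)=\min\sigma(\cM(z)),\qquad\lambda_0=\min_z\lambda(z).
\]
The minimum exists because $\lambda$ is continuous and $\lambda(z)/|z|^2\to1$ at infinity.

\section{Results}
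For $v\in\cV$ define
\[
\Phi_v(t)=4\big\|\omega^{-1}(1-e^{-t\omega})^{1/2}v\big\|^2,\qquad I_p(v)=\int_0^\infty t^{p-1}e^{-t-\Phi_v(t)}\,dt\quad(p=1,2).
\]
The function $\Phi_v$ is increasing and concave, and $\Phi_v(t)\le4t\|\omega^{-1/2}v\|^2$. We shall see that $I_1^2\le I_2\le I_1$. Our main result is the following estimate.

\begin{theorem}\label{thm:main}
Let $v\in\cV$ and $\eta\in\RR$, and put $\delta=\min\{1,\ |\eta|I_2(v)^{1/2}+\eta^2I_1(v)\}$. Then
\[
\frac{\delta}{36}\le D_\eta(v)\le32\,\delta .
\]
Moreover, each fiber satisfies $d_\eta(v)\geq|\eta|(1+|\eta|)^{-1}I_2(v)^{1/2}$.
\end{theorem}

The constants do not depend on $\cH$, $\omega$, $v$ or $\eta$. For fixed $\eta\neq0$, both $d_\eta(v)$ and $D_\eta(v)$ have the exact order $I_2(v)^{1/2}$. To state the convergence criterion, put
\[
\rho(v)=\|\omega^{-1/2}(1+\omega)^{-1/2}v\| .
\]

\begin{corollary}\label{cor:iff}
Let $\{v_g\}_{g>0}\subset\cV$. The following statements hold as $g\to\infty$.
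\begin{enumerate}
\item[\textup{(1)}] For any real numbers $\eta_g$, we have $D_{\eta_g}(v_g)\to0$ if and only if $\eta_g^2I_1(v_g)\to0$.
\item[\textup{(2)}] Let $\eta\ne0$, and let $m_g>0$ be such that $\overline P_{m_g}v_g\to v$ in $\cV$. Then $\widetilde F_{\eta,m_g}(v_g)$ converges to $h+\varphi(v)$ in norm resolvent sense if and only if $\rho(v_g)\to\infty$.
\item[\textup{(3)}] If $v\in\cV\setminus\{0\}$, then $D_\eta(gv)\asymp\min\{1,(|\eta|+\eta^2)g^{-2}\}$ uniformly in $\eta\in\RR$.
\end{enumerate}
\end{corollary}

The hypothesis on $m_g$ in (2) does not restrict the family $\{v_g\}$. It holds with $v=0$ whenever $m_g$ tends to $0$ fast enough. Theorem 4.1 of \cite{DM} treats the case where $m_g=m$ is constant and $\|\omega^{-1}P_mv_g\|\to\infty$. This case is covered, since $\rho(v_g)^2\geq\frac m{1+m}\|\omega^{-1}P_mv_g\|^2$. In the counterexample of \cite[Section 5]{DM}, $\|\omega^{-1}v_g\|$ diverges while $\rho(v_g)$ stays bounded.

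The proof also locates the ground state energy for all values of the parameters.

\begin{corollary}\label{cor:energy}
Let $v\in\cV$ and $\eta\neq0$. The equation $\mu=\eta^2\int_0^\infty e^{-\mu t-\Phi_v(t)}dt$ has a unique solution $\mu_*>0$, and
\[
-4\mu_*\le E_\eta(v)+\|\omega^{-1/2}v\|^2\le-\mu_* .
\]
\end{corollary}

The next statement covers commuting normal coupling matrices, after subtraction of the self-energy matrix.

\begin{corollary}\label{cor:levels}
Let $\Pi_1,\dots,\Pi_r$ be orthogonal projections on a Hilbert space with $\sum_j\Pi_j=1$, and let $L$ be bounded and selfadjoint on that space. Let $v_1,\dots,v_r\in\cV$. Put $H^0=\sum_j\Pi_j\otimes h_{v_j}$ and $L_0=\sum_j\Pi_jL\Pi_j$. Then
\[
\|(H^0+L+i)^{-1}-(H^0+L_0+i)^{-1}\|\asymp\max_{j\ne k}\|\Pi_jL\Pi_k\|\,I_2\big(\tfrac12(v_j-v_k)\big)^{1/2},
\]
with constants depending only on $r$ and on an upper bound for $\|L\|$.
\end{corollary}

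We now turn to \eqref{eq:GSB}, with no assumption on the matrices. Fix $m_g>0$ such that $g\max_l\|\overline P_{m_g}u_l\|_\cV\to0$ as $g\to\infty$. Let $z^1,\dots,z^r$ be distinct minimisers of $\lambda$, and define
\begin{gather*}
W_j=W\big(-g\omega^{-1}P_{m_g}u(z^j)\big),\qquad M_j=\cM(z^j)-\lambda_0,\\
\phi_j=\sum_l\big((B_l+z^j_l)a^\dagger(u_l)+(B_l+z^j_l)^*a(u_l)\big).
\end{gather*}
Let $\Pi_j$ now be the projection onto $\ker M_j$. We write $M_j^{-1}$ for the inverse of $M_j$ on $\Ran(1-\Pi_j)$, extended by zero.

\begin{theorem}\label{thm:general}
The following statements are equivalent.
\begin{enumerate}
\item[\textup{(1)}] There is $c>0$ such that $\lambda(z)\geq\lambda_0+c\min_j|z-z^j|^2$ for all $z\in\CC^\nu$.
\item[\textup{(2)}] There are selfadjoint operators $Q_j$ on $\Ran\Pi_j\otimes\cF$, bounded below and with the same form domain as $h$, such that for all sufficiently large $\mu$
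\begin{equation}\label{eq:limit}
\lim_{g\to\infty}\Big\|(\HH_g-g^2\lambda_0+\mu)^{-1}-\sum_{j=1}^rW_j^*(Q_j+\mu)^{-1}\Pi_jW_j\Big\|=0 .
\end{equation}
\end{enumerate}
If they hold, then \eqref{eq:limit} holds with the operators defined by the closed forms
\begin{equation}\label{eq:Q}
Q_j=\Pi_j\big(L+h-\phi_jM_j^{-1}\phi_j\big)\Pi_j .
\end{equation}
The product of two different summands in \eqref{eq:limit} tends to $0$ in norm, and
\[
\inf\sigma(\HH_g)=g^2\lambda_0+\min_j\inf\sigma(Q_j)+o(1).
\]
The convergence is uniform on any compact set of matrices $A$ on which $r$ and $c$ are fixed and $z^j,\Pi_j$ depend continuously on $A$.
\end{theorem}

\begin{corollary}\label{cor:qubit}
Let $v\in\cV$ with $\|\omega^{-1/2}v\|=1$, and let $\HH_g=H_{2\theta g^2}(gv)$. Then \eqref{eq:limit} holds locally uniformly in $\theta\in\RR\setminus\{-1,1\}$, with $\Pi_j$ of rank one and the following data:
\[
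\begin{array}{c|c|c|c}
&\text{minimisers}&\lambda_0&Q_j\\ \hline
|\theta|<1&\pm\sqrt{1-\theta^2}&-1-\theta^2&h-\frac{\theta^2}4\varphi(v)^2\\[2pt]
|\theta|>1&0&-2|\theta|&h-\frac1{4|\theta|}\varphi(v)^2
\end{array}
\]
For $|\theta|=1$, statement \textup{(2)} of Theorem \ref{thm:general} is false.
\end{corollary}

Two restrictions should be noted. For unbounded $\eta$ and an energy shift other than that of Theorem \ref{thm:main}, we treat only form factors of the form $gv$. Likewise, non-commuting couplings are treated at strong coupling and not in the ultraviolet limit.

Our last result concerns an effect too small to be seen in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:split}
For every $\eta_0>0$ there are $n_0$ and $C$, depending only on $\eta_0$, with the following property. Assume $\omega\geq m>0$, $0<|\eta|\le\eta_0m$ and $n=\|\omega^{-1}v\|^2\geq n_0$. Then the two lowest points of $\sigma(H_\eta(v))$ are the simple eigenvalues $\cE_{\pm\eta}(v)$, and
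\[
\left|\frac{\cE_\eta(v)-\cE_{-\eta}(v)}{2\eta e^{-2n}}-1\right|\le C\,\frac{\log n}n .
\]
\end{theorem}

\section{Proof of the main estimate}
If $v\in\cV$, then $P_mv\to v$ in $\cV$ and $\Phi_{P_mv}\to\Phi_v$ pointwise as $m\to0$. By Lemma \ref{lem:basic}(2), it therefore suffices to prove the next two lemmas and Theorem \ref{thm:main} for form factors in $\cD(\omega^{-1})$. We assume this in their proofs.

\begin{lemma}\label{lem:overlap}
Let $v,w\in\cV$, $u=(v-w)/2$ and $s,t>0$. Then
\[
\|e^{-sh_v/2}e^{-th_w/2}\|^2=\exp\Big(-4\Big\langle u,\frac{(1-e^{-s\omega})(1-e^{-t\omega})}{\omega^2(1-e^{-(s+t)\omega})}u\Big\rangle\Big)\le e^{-\Phi_u(\min\{s,t\}/2)},
\]
where the inner product is read as a quadratic form.
\end{lemma}
\begin{proof}
Put $X=e^{-s\omega/2}$, $Y=e^{-t\omega/2}$ and $f=2\omega^{-1}u$. By Lemma \ref{lem:basic}(3), the left hand side equals $\|\Gamma(X)W(f)\Gamma(Y)\|^2$. Define
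\[
p=\frac{X(1-Y^2)}{1-X^2Y^2}f,\qquad q=\frac{Y(1-X^2)}{1-X^2Y^2}f .
\]
Both fractions are bounded functions of $\omega$, and $p+XYq=Xf$, $q+XYp=Yf$. Hence
\begin{align*}
\Gamma(X)W(f)\Gamma(Y)\epsilon(x)&=e^{-\|f\|^2/2}\,e^{-\langle Yf,x\rangle}\epsilon(Xf+XYx),\\
W(p)\Gamma(XY)W(q)\epsilon(x)&=e^{-(\langle p,Xf\rangle+\langle q,Yf\rangle)/2}\,e^{-\langle Yf,x\rangle}\epsilon(Xf+XYx).
\end{align*}
The two operators are proportional, and the second has norm $1$. The equality follows, since
\[
\|f\|^2-\langle p,Xf\rangle-\langle q,Yf\rangle=\Big\langle f,\frac{(1-X^2)(1-Y^2)}{1-X^2Y^2}f\Big\rangle .
\]
For the inequality, let $x,y>0$ and $r=\min\{x,y\}$. Then
\[
\frac{1-e^{-x-y}}{(1-e^{-x})(1-e^{-y})}=1+\frac1{e^x-1}+\frac1{e^y-1}\le1+\frac1{e^{r/2}-1}=\frac1{1-e^{-r/2}} .\qedhere
\]
\end{proof}

For $\mu>0$ put $\kappa_u(\mu)=\mu^{-1}\int_0^\infty e^{-\mu t-\Phi_u(t)}dt$. This function decreases continuously and strictly from $\infty$ to $0$. It satisfies $\kappa_u(1)=I_1(u)$ and $4\kappa_u(4\mu)\le\kappa_u(\mu)$.

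\begin{lemma}\label{lem:res}
With $v,w,u$ as above, we have $I_1(u)^2\le I_2(u)\le I_1(u)$ and
\begin{gather*}
\kappa_u(\mu)\le\|(h_v+\mu)^{-1/2}(h_w+\mu)^{-1/2}\|^2\le4\kappa_u(\mu),\\
I_2(u)\le\|(h_v+1)^{-1}(h_w+1)^{-1}\|^2\le8I_2(u).
\end{gather*}
\end{lemma}
\begin{proof}
With $f=2\omega^{-1}u$ we have $\langle\Omega_w,e^{-th_v}\Omega_w\rangle=\langle W(f)\Omega,e^{-th}W(f)\Omega\rangle=e^{-\Phi_u(t)}$. Since $(x+\mu)^{-p}=\int_0^\infty t^{p-1}e^{-t(x+\mu)}dt$ for $p=1,2$, this gives
\begin{equation}\label{eq:vac}
\langle\Omega_w,(h_v+\mu)^{-1}\Omega_w\rangle=\mu\kappa_u(\mu),\qquad\langle\Omega_w,(h_v+1)^{-p}\Omega_w\rangle=I_p(u).
\end{equation}
The inequalities between $I_1$ and $I_2$ follow. So do both lower bounds, by applying the operators to $\Omega_w$.

For any bounded operator $Z$, the same integral formula gives
\[
\|(h_v+\mu)^{-p/2}Z\|^2=\|Z^*(h_v+\mu)^{-p}Z\|\le\int_0^\infty s^{p-1}e^{-\mu s}\|e^{-sh_v/2}Z\|^2ds .
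\]
We apply this once for $h_v$ and, after taking adjoints, once for $h_w$. By Lemma \ref{lem:overlap},
\begin{align*}
\|(h_v+\mu)^{-p/2}(h_w+\mu)^{-p/2}\|^2&\le\int_0^\infty\!\!\int_0^\infty(st)^{p-1}e^{-\mu(s+t)-\Phi_u(\min\{s,t\}/2)}ds\,dt\\
&\le\frac2{\mu^p}\int_0^\infty t^{p-1}e^{-\mu t-\Phi_u(t/2)}dt
\le\frac{2^{p+1}}{\mu^p}\int_0^\infty t^{p-1}e^{-\mu t-\Phi_u(t)}dt .
\end{align*}
This proves both upper bounds.
\end{proof}

Write $S_\mu=(h_v+\mu)^{-1}$ and $K_\mu=\eta S_\mu^{1/2}JS_\mu^{1/2}$, and omit the index when $\mu=1$. Since $Jh_vJ=h_{-v}$, Lemma \ref{lem:res} gives
\begin{equation}\label{eq:K}
\eta^2\kappa_v(\mu)\le\|K_\mu\|^2\le4\eta^2\kappa_v(\mu),\qquad\|SJS\|^2\le8I_2(v).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R_\eta=(G_\eta+i)^{-1}$ and $D=D_\eta(v)$.

\emph{Upper bound.} We have $\|R_\eta+i/2\|=1/2$ for every $\eta$, so $D\le1$. We may thus assume $\eta^2I_1\le1/32$. Let $\Theta=(h_v+1)(h_v+i)^{-1}$. Then $\|\Theta\|\le\sqrt2$, and $\|K\Theta\|\le1/2$ by \eqref{eq:K}. From $R_\eta=S^{1/2}\Theta(1+K\Theta)^{-1}S^{1/2}$ we get
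\[
R_\eta-R_0=-\eta\,\Theta SJS\Theta+S^{1/2}\Theta(K\Theta)^2(1+K\Theta)^{-1}S^{1/2}.
\]
By \eqref{eq:K}, the norm is at most $4\sqrt2\,|\eta|I_2^{1/2}+16\sqrt2\,\eta^2I_1$. The same holds for $-\eta$, so $D\le32\delta$.

\emph{Lower bound for one fiber.} We have $(R_\eta-R_0)\Omega_v=i\eta R_\eta\Omega_{-v}$ and $R_0=(1+\eta R_0J)R_\eta$. Hence, by \eqref{eq:vac},
\[
(1+|\eta|)d_\eta(v)\geq|\eta|\|R_0\Omega_{-v}\|\geq|\eta|\|S\Omega_{-v}\|=|\eta|I_2^{1/2}.
\]

\emph{Uniform lower bound.} Choose $\mu\geq1$ such that $\eta^2\kappa_v(\mu)=\min\{\eta^2I_1,1/16\}$, with $\mu=1$ if $\eta^2I_1\le1/16$. Then $\|K_\mu\|\le1/2$, so $G_{\pm\eta}\geq-\mu/2$. Define
\[
y_\pm=\mu(G_{\pm\eta}+\mu)^{-1}\Omega_v-\Omega_v=-G_{\pm\eta}(G_{\pm\eta}+\mu)^{-1}\Omega_v .
\]
We have $|x+i|\le\sqrt5\,(x+\mu)$ for $x\geq-\mu/2$, and $G_{\pm\eta}R_{\pm\eta}\Omega_v=i(R_0-R_{\pm\eta})\Omega_v$. Therefore $\|y_\pm\|\le\sqrt5D$. On the other hand, $(G_{\pm\eta}+\mu)^{-1}=S_\mu^{1/2}(1\pm K_\mu)^{-1}S_\mu^{1/2}$. Averaging over the sign removes the odd powers of $K_\mu$, and \eqref{eq:vac} yields
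\[
\sqrt5D\geq\tfrac12\langle\Omega_v,y_++y_-\rangle=\langle\Omega_v,K_\mu^2(1-K_\mu^2)^{-1}\Omega_v\rangle\geq\|K_\mu\Omega_v\|^2=\min\{\eta^2I_1,1/16\}.
\]
If $\eta^2I_1>1/16$, this shows $D\geq1/36$. Otherwise $\mu=1$ and $\eta^2I_1\le\sqrt5D$. In that case
\[
y_+=-\eta S\Omega_{-v}+S^{1/2}(1+K)^{-1}K^2\Omega_v .
\]
The first term has norm $|\eta|I_2^{1/2}$. The second has norm at most $2\|K\|\|K\Omega_v\|\le4\eta^2I_1$. Thus $|\eta|I_2^{1/2}+\eta^2I_1\le\sqrt5D+5\eta^2I_1\le6\sqrt5D$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Statement (1) follows from Theorem \ref{thm:main} and $I_2\le I_1$.

The inequalities $\frac x{1+x}\le1-e^{-x}\le\frac{2x}{1+x}$ give $\Phi_v(t)\geq4\min\{t,1\}\rho(v)^2$ and $\Phi_v(1)\le8\rho(v)^2$. Hence
\begin{equation}\label{eq:rho}
\tfrac12e^{-8\rho(v)^2}\le I_1(v)\le\frac1{4\rho(v)^2}+e^{-4\rho(v)^2}.
\end{equation}
For fixed $\eta\neq0$, Theorem \ref{thm:main} now shows that $d_\eta(v_g)\to0$ if and only if $\rho(v_g)\to\infty$. The pair $\widetilde F_{\eta,m_g}(v_g),\widetilde F_{0,m_g}(v_g)$ arises from the pair $G_\eta,G_0$ by one unitary conjugation and the bounded shift $-\|\omega^{-1/2}\overline P_{m_g}v_g\|^2$. These operations change the norm of the resolvent difference only by a factor bounded above and below. Finally, $\widetilde F_{0,m_g}(v_g)=h+\varphi(\overline P_{m_g}v_g)$ converges to $h+\varphi(v)$ in norm resolvent sense. This proves (2).

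For (3), use $\Phi_{gv}=g^2\Phi_v$ and $\Phi_v(1)\min\{t,1\}\le\Phi_v(t)\le4t\|\omega^{-1/2}v\|^2$. They give $I_p(gv)\asymp g^{-2p}$ for $g\geq1$.
\end{proof}

In the example of the introduction we have, uniformly in $t\le1$,
\[
\Phi_v(t)=2\alpha\int_m^\Lambda\frac{\sqrt{x^2-m^2}}{x^2}(1-e^{-tx})\,dx=2\alpha\log(1+\Lambda t)+O(1).
\]
Since $\Phi_v$ is increasing, $I_2(v)\asymp\int_0^1t(1+\Lambda t)^{-2\alpha}dt$. This proves \eqref{eq:UV}.

\begin{proof}[Proof of Corollary \ref{cor:energy}]
The equation reads $\eta^2\kappa_v(\mu)=1$, so it has a unique solution. For $\mu>0$, the inequality $E_\eta(v)+\|\omega^{-1/2}v\|^2\geq-\mu$ means that $G_{\pm\eta}+\mu\geq0$ for both signs. This is equivalent to $\|K_\mu\|\le1$. By \eqref{eq:K}, it fails for $\mu<\mu_*$ and holds for $\mu=4\mu_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
Let $S^0=(H^0+1)^{-1}$. Each of the two resolvents is the product of $S^0$, on either side, with an invertible operator whose norm and inverse norm are at most $3+\|L\|$. By the resolvent identity, the norm of the difference is comparable to $\|S^0(L-L_0)S^0\|$. The diagonal blocks of this operator vanish. The other blocks are $\Pi_jL\Pi_k\otimes(h_{v_j}+1)^{-1}(h_{v_k}+1)^{-1}$, and Lemma \ref{lem:res} applies.
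\end{proof}

\section{Convergence for arbitrary coupling matrices}
Here we prove Theorem \ref{thm:general} and Corollary \ref{cor:qubit}. Operator inequalities are meant as forms on $\cD(h^{1/2})$. Put $b_l=a(u_l)$. Bessel's inequality gives $\sum_l|u_l\rangle\langle u_l|\le\omega$, so $h^\perp=h-\sum_lb_l^*b_l\geq0$. With normal ordering,
\begin{equation}\label{eq:symbols}
\HH_g=L+h^\perp+g^2\cM(b/g),\qquad h_{-gu(z)}=h^\perp+g^2|b/g-z|^2 .
\end{equation}

\begin{lemma}\label{lem:Garding}
Let $\cN$ be a polynomial of degree at most two in $z,\overline z$ whose values are Hermitian matrices, and let $p\in C_c^\infty(\RR)$ be real. Let $\xi\in\CC^\nu$, $w=u(\xi)$ and $\ell(z)=2\Re\langle\xi,z\rangle$. If $\cN(z)+p(\ell(z))\geq0$ for all $z$, then
\[
g^2\cN(b/g)+g^2p(\varphi(w)/g)\geq-C
\]
with $C$ independent of $g>0$. This holds for every ordering of the factors which gives a symmetric operator.
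\end{lemma}
\begin{proof}
Let $\mathcal U$ be the span of the $u_l$. The field operators involved act only on the first factor of $\cF=\cF_b(\mathcal U)\otimes\cF_b(\mathcal U^\perp)$. For $x\in\mathcal U$, the coherent state $W(x)\Omega$ is an eigenvector of $b_l$ with eigenvalue $\langle u_l,x\rangle$. Evaluate the hypothesis at $z_l=\langle u_l,x\rangle/g$ and integrate it against the resolution of the identity $\pi^{-\nu}|W(x)\Omega\rangle\langle W(x)\Omega|\,dx$.

The first term becomes $\cN(b/g)$ in anti-normal order. This differs from any other order by a matrix of size $O(g^{-2})$. The second becomes $\widetilde p(\varphi(w)/g)$, where $\widetilde p$ is the convolution of $p$ with the centred Gaussian of variance $\|w\|^2/g^2$. Since $\|\widetilde p-p\|_\infty=O(g^{-2})$, the claim follows.
\end{proof}

In particular, $\HH_g-g^2\lambda_0$ is always bounded below uniformly in $g$. By Lemma \ref{lem:basic}(3) and the choice of $m_g$,
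\begin{equation}\label{eq:shift}
W_j(\HH_g-g^2\lambda_0)W_j^*=g^2M_j+g\phi_j+L+h+\mathcal R_g,\qquad\|\mathcal R_g(h+1)^{-1/2}\|\to0 .
\end{equation}
Indeed, $\mathcal R_g$ is the sum of $-g\varphi(\overline P_{m_g}u(z^j))$ and a matrix of size $O(g^2\max_l\|\overline P_{m_g}u_l\|_\cV^2)$. The same formula holds with any point $z$ in place of $z^j$, uniformly for bounded $z$.

Let $\phi_j(\zeta)$ be the matrix obtained from $\phi_j$ on replacing $b$ by $\zeta\in\CC^\nu$. Then
\begin{equation}\label{eq:Taylor}
0\le\cM(z^j+\zeta)-\lambda_0=M_j+\phi_j(\zeta)+|\zeta|^2 .
\end{equation}
Compressing by $\Pi_j$ and using $\pm\zeta$ with $\zeta\to0$, we find $\Pi_j\phi_j(\zeta)\Pi_j=0$ for all $\zeta$. Thus $\Pi_j\phi_j\Pi_j=0$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
In Steps 1--4 we assume (1), where we may take $c\le1$.

\emph{Step 1: the limiting forms.} For $\psi\in\Ran\Pi_j$, test the inequality $\cM(z^j+t\zeta)-\lambda_0\geq ct^2|\zeta|^2$, valid for small $t$, on the vector $\psi-tM_j^{-1}\phi_j(\zeta)\psi$. Dividing by $t^2$ and letting $t\to0$, we obtain from \eqref{eq:Taylor}
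\[
\Pi_j\phi_j(\zeta)M_j^{-1}\phi_j(\zeta)\Pi_j\le(1-c)|\zeta|^2 .
\]
Lemma \ref{lem:Garding} with $p=0$, together with $h^\perp\geq0$, gives $ch-C\le Q_j\le h+C$ for the form \eqref{eq:Q}. This form is therefore closed on the form domain of $h$. Fix $\mu$ so large that $Q_j+\mu\geq c(h+1)$ and $\HH_g-g^2\lambda_0+\mu\geq1$.

\emph{Step 2: localisation.} Choose $w\in\cV\cap\cD(\omega)$ such that the numbers $\Re\langle\omega^{-1/2}w,\omega^{-1/2}u(z^j)\rangle$ are distinct. This is possible because $\omega^{-1/2}w$ ranges over a dense subspace. We may assume $w=u(\xi)$ for some $\xi$. Otherwise we add one form factor with coupling matrix $0$, which only adds $|z_{\nu+1}|^2$ to $\lambda$. With $\ell$ as in Lemma \ref{lem:Garding}, the numbers $\ell(z^j)$ are then distinct.

Choose smooth real functions $\chi_j$ with compactly supported derivatives, such that $\sum_j\chi_j^2=1$ and $\chi_j=1$ near $\ell(z^j)$. Choose $0\le p_j\in C_c^\infty(\RR)$ with $p_j\chi_j=0$ and $p_j(\ell(z^k))>0$ for $k\neq j$. For some $c_1\in(0,1]$,
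\[
\lambda(z)-\lambda_0+p_j(\ell(z))\geq c_1|z-z^j|^2\qquad\text{for all }z .
\]
Near $z^j$ and near infinity this follows from (1), and elsewhere the left hand side is continuous and positive. By \eqref{eq:symbols} and Lemma \ref{lem:Garding},
\begin{equation}\label{eq:coercive}
\HH_g-g^2\lambda_0+g^2p_j(\varphi(w)/g)\geq c_1h_{-gu(z^j)}-C .
\end{equation}

Put $X_j=\chi_j(\varphi(w)/g)$. We have $[a(x),X_j]=g^{-1}\langle x,w\rangle\chi_j'(\varphi(w)/g)$ and $\sum_j\chi_j\chi_j'=0$. Write $\|h^{1/2}\Psi\|^2=\sum_k\|a(\omega^{1/2}e_k)\Psi\|^2$, with an orthonormal basis $\{e_k\}$ spanning a core for $\omega^{1/2}$. It follows that $X_j$ preserves $\cD(h^{1/2})$ and that
\begin{equation}\label{eq:IMS}
\sum_j\langle X_j\Psi,\HH_gX_j\Psi\rangle=\langle\Psi,\HH_g\Psi\rangle+g^{-2}\|\omega^{1/2}w\|^2\sum_j\|\chi_j'(\varphi(w)/g)\Psi\|^2 .
\end{equation}
Moreover, $\widetilde X_j:=W_jX_jW_j^*=\chi_j(\ell(z^j)+o(1)+\varphi(w)/g)$. For large $g$ we thus have
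\begin{equation}\label{eq:flat}
|1-\widetilde X_j|\le C|\varphi(w)/g|^k,\qquad k=1,3 .
\end{equation}

\emph{Step 3: a priori bounds.} Let $\|f\|\le1$ and $\Psi=(\HH_g-g^2\lambda_0+\mu)^{-1}f$. All estimates below are uniform in $f$ and in large $g$. Fix $j$ and write
\[
\Psi_j=W_jX_j\Psi=\alpha+g^{-1}\beta,\qquad\alpha=\Pi_j\Psi_j .
\]
By \eqref{eq:IMS}, each of the non-negative numbers $\langle X_j\Psi,(\HH_g-g^2\lambda_0+\mu)X_j\Psi\rangle$ is bounded. We have $p_j\chi_j=0$, and $W_jh_{-gu(z^j)}W_j^*=h_{-g\overline P_{m_g}u(z^j)}\geq\frac12h-1$ for large $g$. Hence \eqref{eq:coercive} gives $\|(h+1)^{1/2}\Psi_j\|\le C$, and the same bound holds for $\alpha$.

Since $\Pi_j\phi_j\Pi_j=0$,
\[
g\langle\Psi_j,\phi_j\Psi_j\rangle=\langle\beta,\phi_j\Psi_j\rangle+\langle\phi_j\alpha,\beta\rangle=O(\|\beta\|).
\]
Thus \eqref{eq:shift} gives $\langle\beta,M_j\beta\rangle\le C+C\|\beta\|$. As $\Pi_j\beta=0$, we conclude that $\|\beta\|\le C$.

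\emph{Step 4: identification of the limit.} Let $T=e^{-th}$ with $t>0$. In this step, $o(1)$ denotes a term which tends to $0$ as $g\to\infty$ for fixed $t$. Constants in $O(\cdot)$ do not depend on $t$. From $Ta^\dagger(x)=a^\dagger(e^{-t\omega}x)T$ and its adjoint we get
\[
\gamma(t):=\|[\phi_j,T](h+1)^{-1/2}\|\le C\max_l\|(1-e^{-t\omega})u_l\|_\cV\longrightarrow0\qquad(t\to0).
\]

Let $Y=g^2M_j+g\phi_j+L+h+\mu$. The equation for $\Psi$ and \eqref{eq:shift} give $TYW_j\Psi=TW_jf+o(1)$, where $TY$ denotes the bounded extension. By \eqref{eq:flat} and Lemma \ref{lem:basic}(4),
\[
\|TY(1-\widetilde X_j)\|\le Cg^{-3}\|\varphi(w)^3YT\|=o(1).
\]
We may therefore replace $W_j\Psi$ by $\Psi_j$, which gives
\[
T\big(gM_j\beta+g\phi_j\alpha+\phi_j\beta+(L+h+\mu)\alpha\big)=TW_jf+o(1).
\]
The operators $T\phi_j$ and $Th$ are bounded. Dividing this equation by $g$, or applying $\Pi_j$ to it, gives respectively
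\begin{gather}
T\beta=-M_j^{-1}T\phi_j\alpha+o(1),\label{eq:fast}\\
\Pi_jT\big(\phi_j\beta+(L+h+\mu)\alpha\big)=T\Pi_jW_jf+o(1).\label{eq:slow}
\end{gather}

Let $q$ be the form of $Q_j+\mu$. Put $\alpha_0=(Q_j+\mu)^{-1}\Pi_jW_jf$ and $y=\alpha-\alpha_0$. By Steps 1 and 3, the vectors $\alpha,\alpha_0,y$ are bounded in the form norm of $h$. By \eqref{eq:fast},
\[
\langle\phi_jT^2y,\beta\rangle=\langle\phi_jTy,T\beta\rangle+O(\gamma(t))=-\langle\phi_jTy,M_j^{-1}\phi_jT\alpha\rangle+O(\gamma(t))+o(1).
\]
Now take the inner product of $Ty$ with \eqref{eq:slow}. The left hand side becomes $q(Ty,T\alpha)+O(\gamma(t))+o(1)$. The right hand side becomes
\[
q(T^2y,\alpha_0)+o(1)=q(Ty,T\alpha_0)+O(\gamma(t))+o(1).
\]
Hence $c\|Ty\|^2\le q(Ty,Ty)=O(\gamma(t))+o(1)$. Also $\|y-Ty\|\le t^{1/2}\|h^{1/2}y\|=O(t^{1/2})$. Letting $g\to\infty$ and then $t\to0$, we see that $\|y\|\to0$ uniformly in $f$.

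By \eqref{eq:flat} with $k=1$ and Step 3, $\widetilde X_j\Psi_j=\alpha+O(g^{-1})$. Since $\Psi=\sum_jW_j^*\widetilde X_j\Psi_j$, this proves \eqref{eq:limit}.

For a compact set of matrices $A$ as in the theorem, the norms $\|M_j^{-1}\|$ are bounded. Furthermore, one choice of $w,\chi_j,p_j,c_1$ serves a whole neighbourhood of each $A$. All estimates above are therefore locally uniform in $A$, and hence uniform.

\emph{Step 5: orthogonality and the energy.} We have $(Q_j+\mu)^{-1}\Pi_j\le C(h+1)^{-1}$. By Lemma \ref{lem:res},
\[
\|(h+1)^{-1/2}W_jW_k^*(h+1)^{-1/2}\|^2\le4I_1\big(\tfrac12gP_{m_g}u(z^j-z^k)\big).
\]
The map $z\mapsto\rho(u(z))$ is a norm on $\CC^\nu$. For some $c_2>0$ and all large $g$ we thus have
\begin{equation}\label{eq:norm}
\rho(gP_{m_g}u(z))\geq c_2g|z|\qquad\text{for all }z .
\end{equation}
By \eqref{eq:rho}, the summands $T_j\geq0$ in \eqref{eq:limit} satisfy $\|T_jT_k\|\to0$ for $j\ne k$. For every integer $p\geq1$ it follows that
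\[
\max_j\|T_j\|^p\le\Big\|\sum_jT_j\Big\|^p\le r\max_j\|T_j\|^p+o(1).
\]
So the norm of the sum tends to $\max_j\|(Q_j+\mu)^{-1}\|$. This is the claim about $\inf\sigma(\HH_g)$.

\emph{Step 6: \textup{(2)} implies \textup{(1)}.} Suppose that (2) holds and (1) fails. Then there are points $\zeta_k$ such that $\lambda(\zeta_k)-\lambda_0<s_k^2/k^2$, where $s_k=\min_j|\zeta_k-z^j|>0$. The sequence $\zeta_k$ is bounded, since $\lambda(z)/|z|^2\to1$. Thus $g=k/s_k$ tends to infinity.

Let $\psi_k$ be a normalised lowest eigenvector of $\cM(\zeta_k)$, and put $\Upsilon_k=\psi_k\otimes W(g\omega^{-1}P_{m_g}u(\zeta_k))\Omega$. Formula \eqref{eq:shift} at the point $\zeta_k$ gives
\[
\langle\Upsilon_k,(\HH_g-g^2\lambda_0)\Upsilon_k\rangle\le1+\|L\|+o(1).
\]
By Jensen's inequality, $\langle\Upsilon_k,(\HH_g-g^2\lambda_0+\mu)^{-1}\Upsilon_k\rangle$ stays away from $0$.

The assumption on the form domains gives $(Q_j+\mu)^{-1}\Pi_j\le C(h+1)^{-1}$. By \eqref{eq:vac}, the expectation in $\Upsilon_k$ of the $j$-th summand of \eqref{eq:limit} is at most $CI_1(\frac12gP_{m_g}u(\zeta_k-z^j))$. Since $g|\zeta_k-z^j|\geq k$, this tends to $0$ by \eqref{eq:norm} and \eqref{eq:rho}. This contradicts \eqref{eq:limit}.
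\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qubit}]
Here $A=2\theta\sigma_z$, $L=0$, $B_1=\sigma_x$ and $u_1=v$. For $z=x+iy$,
\[
\lambda(z)=x^2+y^2-2\sqrt{\theta^2+x^2}=y^2+\big(\sqrt{\theta^2+x^2}-1\big)^2-1-\theta^2 .
\]
This gives the minimisers and $\lambda_0$. Condition (1) holds with $c=(1-\theta^2)/4$ if $|\theta|<1$, and with $c=1-|\theta|^{-1}$ if $|\theta|>1$. It fails if $|\theta|=1$, because then $0$ is the only minimiser and $\lambda(x)-\lambda_0=O(x^4)$.

The non-zero eigenvalue of $M_j$ is $4\max\{1,|\theta|\}$, and $\phi_j=(\sigma_x+z^j)\varphi(v)$. From $\Pi_j(\sigma_x+z^j)\Pi_j=0$ we get $\Pi_j(\sigma_x+z^j)^2\Pi_j=(1-(z^j)^2)\Pi_j$. Inserting this in \eqref{eq:Q} gives $Q_j$.
\end{proof}

\section{Proof of Theorem \ref{thm:split}}
Dividing $\omega$, $v$ and $\eta$ by $m$, we may assume $\omega\geq1$. We let $\eta$ vary in $[-\eta_0,\eta_0]$. Constants depend only on $\eta_0$, and $n$ is assumed large.

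Since $\Phi_v(t)\geq4n(1-e^{-t})$, Theorem \ref{thm:main} gives $d_\eta(v)\le C/n$. The spectrum of $h_v$ consists of the simple eigenvalue $0$ and a subset of $[1,\infty)$, and $G_\eta\geq-\eta_0$. Hence the spectrum of $G_\eta$ below $1/2$ is one simple eigenvalue $e(\eta)=O(1/n)$, whose eigenvector $\psi_\eta$ is not orthogonal to $\Omega_v$. We normalise it by $\langle\Omega_v,\psi_\eta\rangle=1$. Then $\psi_\eta$ is continuous in $\eta$ and $\psi_0=\Omega_v$. Put
\[
\psi_{\rm e}=\frac{\psi_{-\eta}+\psi_\eta}2,\quad\psi_{\rm o}=\frac{\psi_{-\eta}-\psi_\eta}2,\quad\overline e=\frac{e(\eta)+e(-\eta)}2,\quad\Delta=\frac{e(\eta)-e(-\eta)}2 .
\]
The eigenvalue equations become
\begin{equation}\label{eq:system}
h_v\psi_{\rm e}=\overline e\psi_{\rm e}+\eta J\psi_{\rm o}-\Delta\psi_{\rm o},\qquad h_v\psi_{\rm o}=\overline e\psi_{\rm o}+\eta J\psi_{\rm e}-\Delta\psi_{\rm e}.
\end{equation}

We now pass to a representation in which the factor $e^{-2n}$ can be divided out. Let $f=\omega^{-1}v$, so that $\|f\|^2=n$. Let $\cB$ be the set of Borel functions $x:[1,\infty)\to\CC$ with $\|x\|_\infty\le1+1/n$, and identify $x$ with $x(\omega)$. For $x\in\cB$ and $\psi\in\cF$ define
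\[
\widehat\psi(x)=e^{-n/2}\langle\epsilon(-\overline xf),\psi\rangle,\qquad s(x)=\langle f,(1-x)f\rangle,\qquad x_t=1-e^{-t\omega}(1-x).
\]
The function $\widehat\psi$ is holomorphic and bounded on $\cB$. The set $\cB$ is invariant under $x\mapsto-x$ and $x\mapsto x_t$. We have $s(x)+s(-x)=2n$ and
\[
\widehat\psi(1)=\langle\Omega_v,\psi\rangle,\qquad\widehat{\Omega_v}(x)=e^{-s(x)},\qquad\widehat{J\psi}(x)=\widehat\psi(-x).
\]
The operator $e^{-th_v}=W(-f)\Gamma(e^{-t\omega})W(f)$ maps $\epsilon(-\overline xf)$ to a multiple of $\epsilon(-\overline{x_t}f)$. The multiple is determined by $e^{-th_v}\Omega_v=\Omega_v$, and we obtain
\begin{equation}\label{eq:flow}
\widehat{e^{-th_v}\psi}(x)=e^{s(x_t)-s(x)}\widehat\psi(x_t).
\end{equation}

Define
\[
U(x)=e^{s(x)}\widehat{\psi_{\rm e}}(x),\qquad Z(x)=e^{s(-x)}\widehat{\psi_{\rm o}}(x),\qquad\tau=U(-1).
\]
Then $U(1)=1$ and $Z(1)=0$. The inner product of $\Omega_v$ with the second equation in \eqref{eq:system} gives
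\[
\Delta=\eta\,\tau\,e^{-2n}.
\]
Since $\cE_\eta(v)-\cE_{-\eta}(v)=2\Delta$, Theorem \ref{thm:split} follows from the next lemma.

\begin{lemma}
$\sup_{x\in\cB}|U(x)-1|\le Cn^{-1}\log n$.
\end{lemma}
\begin{proof}
Let $T=3\log n$. Insert \eqref{eq:system} in the identity $\psi=e^{-Th_v}\psi+\int_0^Te^{-th_v}h_v\psi\,dt$ and use \eqref{eq:flow}. This gives
\begin{align}
U(x)&=U(x_T)+\int_0^T\Big(\overline eU(x_t)+\eta Z(-x_t)-\eta\tau e^{-2s(-x_t)}Z(x_t)\Big)dt,\label{eq:U}\\
Z(x)&=e^{2s(x_T)-2s(x)}Z(x_T)\nonumber\\
&\quad+\int_0^Te^{2s(x_t)-2s(x)}\Big(\overline eZ(x_t)+\eta U(-x_t)-\eta\tau e^{-2s(x_t)}U(x_t)\Big)dt.\label{eq:Z}
\end{align}
Put $r(x)=1+\Re s(x)=\langle f,(1+\frac1n-\Re x)f\rangle\geq0$ and $\underline t=\min\{t,1\}$. Since $1-e^{-t\omega}\geq\underline t/2$,
\begin{gather*}
\Re(s(x)-s(x_t))=\langle f,(1-e^{-t\omega})(1-\Re x)f\rangle\geq\tfrac12\underline t\,r(x)-1,\\
1+\tfrac1n+\Re x_t=2(1-e^{-t\omega})+e^{-t\omega}(1+\Re x)+\tfrac1n\geq\underline t .
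\end{gather*}
Therefore, on $\cB$,
\begin{equation}\label{eq:weights}
|e^{2s(x_t)-2s(x)}|\le e^{2-\underline t\,r(x)},\qquad|e^{-2s(x)}|=e^{2-2r(x)},\qquad r(-x_t)\geq n\underline t .
\end{equation}

Let $M=\sup_\cB|U|\geq1$ and $M'=\sup_\cB|Z|$. The ball of radius $1/n$ about $1$ lies in $\cB$, and $\|x_T-1\|_\infty\le3n^{-3}$. The Schwarz lemma on the complex line through $1$ and $x_T$ gives
\[
|U(x_T)-1|\le6Mn^{-2},\qquad|Z(x_T)|\le3M'n^{-2}.
\]
Using $|\tau|\le M$, $|\overline e|\le C/n$ and \eqref{eq:weights} in \eqref{eq:Z}, we find
\[
|Z(x)|\le CM'n^{-2}+C(M'/n+M^2)\int_0^Te^{-\underline t\,r(x)}dt .
\]
Taking the supremum shows $M'\le CM^2T$ for large $n$. Substituting this back gives
\[
|Z(x)|\le CM^2\Big(Tn^{-2}+\int_0^Te^{-\underline t\,r(x)}dt\Big).
\]
We insert these bounds in \eqref{eq:U} and use $r(-x_t)\geq n\underline t$:
\[
|U(x)-1|\le\frac{CMT}n+CM^2\Big(\frac{T^2}{n^2}+\int_0^T\!\!\int_0^Te^{-n\,\underline t\;\underline{t}'}dt\,dt'\Big)+CM^3T\int_0^Te^{-2n\underline t}\,dt .
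\]
The double integral is at most $(1+\log n+2T)/n+T^2e^{-n}$, and the last integral is $O(1/n)$. Hence
\begin{equation}\label{eq:boot}
\sup_\cB|U-1|\le CM^3\,\frac{\log n}n .
\end{equation}
For large $n$ this excludes the value $M=2$. But $M$ depends continuously on $\eta$ and equals $1$ at $\eta=0$. So $M<2$ on $[-\eta_0,\eta_0]$, and \eqref{eq:boot} is the claim.
\end{proof}

\end{document}
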